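# Cramér's theorem on Riemannian manifolds under sharp moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cramér's theorem for geodesic random walks is known when the moment generating function of the steps is finite everywhere. We prove that one exponential moment suffices on every complete manifold, and that no moment condition is needed on compact manifolds. The weak large deviation principle needs no moment condition on simply connected manifolds or on manifolds without nonzero parallel vector fields. When sectional curvature is bounded below, it holds if all polynomial moments are finite. In contrast with Euclidean space, the weak principle can fail. Two three-dimensional counterexamples show that both moment conditions are sharp.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold of dimension $d$. Fix $o\in M$ and write $V=T_oM$ and $\operatorname{Exp}=\operatorname{Exp}_o$. Let $H\subset O(V)$ be the closure of the holonomy group. "Invariant" will mean $H$-invariant. Invariant sets, functions and measures on $V$ extend to all tangent spaces by parallel transport.

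Let $\mu$ be an invariant probability measure on $V$, and let $\xi$ have law $\mu$. The resulting families $(\mu_x)_{x\in M}$ are exactly the consistent families of [KRV, V1]. Define the rescaled geodesic random walk by
$$Z_{n,0}=o,\qquad Z_{n,k+1}=\operatorname{Exp}_{Z_{n,k}}(X_{n,k+1}/n),\qquad Z_n=Z_{n,n},$$
where, given the past, $X_{n,k+1}$ has law $\mu_{Z_{n,k}}$. Put
$$\Lambda(p)=\log\mathbb E e^{\langle p,\xi\rangle},\qquad D=\{\Lambda<\infty\},\qquad L(v)=\sup_p\{\langle p,v\rangle-\Lambda(p)\}.$$
For a function $\ell$ on $V$, write $\ell_\sharp(x)=\inf\{\ell(v):\operatorname{Exp}v=x\}$. Let $J=L_\sharp$, and let
$$I(x)=\lim_{\varepsilon\downarrow0}\ \inf_{B(x,\varepsilon)}J$$
be its lower semicontinuous envelope.

All large deviation principles (LDPs) have speed $n$. A *weak* LDP consists of the lower bound for open sets and the upper bound for compact sets.

### Previous results

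Versendaal [V1] proved the LDP with rate $J$ for bounded centred steps. The strongest result I know of on general manifolds is due to Kraaij, Redig and Versendaal [KRV], who assume $D=V$, that is, all exponential moments. The recent extension to randomly weighted walks [V2] again assumes bounded steps.

In $\mathbb R^d$, the weak LDP holds for every law, and the full LDP holds if $0\in\operatorname{int}D$ [DZ, §6.1]. Without a moment condition, the upper bound can fail for unbounded sets [S], including closed ones [Di].

### New results

**Theorem 1.** *The large deviation lower bound with rate $I$ holds for all $M$ and $\mu$. Moreover:*

**(a)** *If $\mathbb Ee^{\delta|\xi|}<\infty$ for some $\delta>0$, then $(Z_n)$ satisfies the full LDP with good rate function $I=J$.*

*The weak LDP with rate $I$ holds under each of the following hypotheses.*

**(b)** *The sectional curvature of $M$ is bounded below, and $\mathbb E|\xi|^p<\infty$ for all $p>0$.*

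**(c)** *The origin lies in the relative interior of $D$. This holds for every symmetric $\mu$.*

**(d)** *Every parallel vector field on $M$ is the sum of a parallel gradient field and a parallel field with bounded orbits. Here $\mu$ is arbitrary.*

Hypothesis (d) holds if $M$ is compact, if $H^1(M;\mathbb R)=0$, or if $M$ has no nonzero parallel vector field. In particular, **on a compact manifold the full LDP holds for every invariant law.**

It also holds when $d\le2$. Indeed, a noncompact surface with a nonzero parallel field is a flat plane, cylinder or Möbius band, and each of these satisfies (d).

The envelope is needed. Take Cauchy steps along an irrational direction on a flat two-torus. Then $J$ is zero on a dense line and infinite elsewhere, whereas $I\equiv0$.

**Theorem 2.** *For each of the following requirements there are a complete three-manifold $M$ and an invariant law $\mu$ meeting it such that $(Z_n)$ satisfies no weak LDP, with any rate function.*

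**(i)** *$M$ has bounded sectional curvature and $\mathbb E|\xi|^p<\infty$, where $p>0$ is prescribed.*

**(ii)** *$\mathbb Ee^{\omega(|\xi|)}<\infty$, where $\omega\ge0$ is a prescribed function with $\omega(r)=o(r)$ as $r\to\infty$.*

Thus no subexponential moment suffices in (a), even for a weak LDP. In (b), no single polynomial moment suffices, and the curvature bound cannot be dropped. By (d), three is the smallest dimension in which failure can occur.

The main step for the upper bound is to construct a semiconcave function whose increments along geodesics of any length are controlled with no error term. This gives an exponential supermartingale that tolerates large jumps. We use standard convex duality [R] throughout.

## 2. Geometric lemmas

A frame is a linear isometry $\alpha:V\to T_xM$. Let $\alpha_0$ be the identity frame at $o$, and let $\pi$ be the projection to $M$. For $v\in V$, let $B_v$ be the standard horizontal vector field on the frame bundle; it is linear in $v$. Its time-one map $\Phi_v$ transports $\alpha$ along the geodesic with initial velocity $\alpha v$.

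By invariance of $\mu$, we can realise the walk as
$$Z_{n,k}=\pi\,\Phi_{\xi_k/n}\cdots\Phi_{\xi_1/n}\alpha_0,\qquad \xi_i\text{ i.i.d. with law }\mu. \tag{1}$$

We use the following facts [KN, Chapters II–III]. The frames obtained from $\alpha_0$ by parallel transport form an immersed submanifold $P$, to which all the $B_v$ are tangent. With $\mathcal R$ the curvature tensor, $[B_v,B_w]$ vanishes at $\alpha$ if $\mathcal R(\alpha v,\alpha w)=0$. For $\alpha\in P$, every operator $\alpha^{-1}\mathcal R(y,z)\alpha$ belongs to the Lie algebra of $H$ (Ambrose–Singer).

**Lemma 1.** *For all $v,w\in V$ there is $w'\in Hw$ such that*
$$d(\operatorname{Exp}v,\operatorname{Exp}w')\le|v-w|.$$
*If $a\in V$ is fixed by $H$ and $\varphi_s$ is the flow of the corresponding parallel field, then $\operatorname{Exp}(v+sa)=\varphi_s(\operatorname{Exp}v)$.*

*Proof.* Choose $w'$ nearest to $v$ in the compact orbit $Hw$. Then $\langle Aw',v\rangle=0$ for every $A$ in the Lie algebra of $H$. For $\alpha\in P$, the pair symmetry of curvature gives
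$$\langle\mathcal R(\alpha w',\alpha v)y,z\rangle=\langle\mathcal R(y,z)\alpha w',\alpha v\rangle=0\quad\text{for all }y,z.$$
So $B_v$ and $B_{w'}$ commute on $P$, and
$$\Phi_{w'}\alpha_0=\Phi_{w'-v}\Phi_v\alpha_0.$$
Hence $\operatorname{Exp}v$ and $\operatorname{Exp}w'$ are joined by a geodesic of length $|w'-v|\le|w-v|$.

If $a$ is fixed, then $Aa=0$ for all such $A$. The same calculation shows that $B_v$ and $B_a$ commute on $P$, which gives the second statement. ∎

The next lemma is a nonsmooth version of the observation in [KRV] that geodesics minimise invariant actions.

**Lemma 2.** *Let $\ell\ge0$ be convex, Lipschitz and invariant. Every piecewise smooth curve $\gamma:[0,1]\to M$ from $o$ to $x$ satisfies*
$$\ell_\sharp(x)\le\int_0^1\ell(\dot\gamma)\,dt.$$

*Proof.* Convolve $\ell$ with a radial mollifier supported in $B(0,\delta)$, and add $\delta|v|^2$. The result $\ell_\delta$ is smooth and invariant, has positive definite Hessian, and satisfies
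$$\ell(v)+\delta|v|^2\le\ell_\delta(v)\le\ell(v)+\delta\operatorname{Lip}(\ell)+\delta|v|^2.$$

We use Tonelli's theorem (see the appendix of [FF]). On a complete manifold, a smooth, uniformly superlinear, autonomous Lagrangian with positive definite fibre Hessian has an action minimiser between any two points in a given time, and this minimiser is a $C^2$ solution of the Euler–Lagrange equation.

Let $\beta$ be a minimiser for $\ell_\delta$ from $o$ to $x$ in time one. Since $\ell_\delta$ is preserved by parallel transport, the first variation in direction $Y$ is $\int\langle\nabla\ell_\delta(\dot\beta),D_tY\rangle\,dt$. So $\nabla\ell_\delta(\dot\beta)$ is parallel. Since $\nabla\ell_\delta$ is injective, $\dot\beta$ is parallel too. Thus $\beta$ is a geodesic, and
$$\ell_\sharp(x)\le\ell_\delta(\dot\beta(0))=\int_0^1\ell_\delta(\dot\beta)\,dt\le\int_0^1\ell_\delta(\dot\gamma)\,dt.$$
Let $\delta\downarrow0$. ∎

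For a compact convex set $Q$, write $\sigma_Q(v)=\max_{q\in Q}\langle q,v\rangle$.

**Lemma 3.** *Let $Q\subset V$ be compact, convex and invariant, with $0\in Q$. Put $u=(\sigma_Q)_\sharp$ and $b=\max_{q\in Q}|q|$. For $\eta>0$ with $2\eta b\le1$, define*
$$U(x)=\min_{y\in M}\Big\{u(y)+\frac{d(x,y)^2}{2\eta}\Big\}.$$
*Then $U(o)=0$, $U\ge u-\eta b^2/2$, and*
$$U(\operatorname{Exp}_xw)\le U(x)+\sigma_Q(w)\qquad(x\in M,\ w\in T_xM). \tag{2}$$
*If the sectional curvature is at least $-\kappa$ on $\overline B(x,3)$, then there is $q$ in the parallel copy $Q_x$ of $Q$ such that*
$$U(\operatorname{Exp}_xw)\le U(x)+\langle q,w\rangle+C|w|^2\qquad(|w|\le1), \tag{3}$$
*where $C$ depends only on $\kappa$ and $\eta$.*

*Proof.* By Lemma 2 and concatenation of curves, $u$ is $b$-Lipschitz. Also $u\ge0=u(o)$. Hence the minimum is attained, every minimiser $y$ satisfies $d(x,y)\le2\eta b\le1$, and the first two claims follow.

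Define
$$\ell(v)=\min_w\Big\{\sigma_Q(w)+\frac{|v-w|^2}{2\eta}\Big\}.$$
This function is convex, Lipschitz and invariant, and $0\le\ell(v)\le\min\{\sigma_Q(v),|v|^2/(2\eta)\}$. We claim that $U=\ell_\sharp$.

Suppose $\operatorname{Exp}v=x$ and $w\in V$. Lemma 1 gives a point $y=\operatorname{Exp}w'$ with $u(y)\le\sigma_Q(w)$ and $d(x,y)\le|v-w|$. Thus $U\le\ell_\sharp$.

Conversely, suppose $\operatorname{Exp}w=y$. Follow this geodesic to $y$ in time $\theta$, then follow a minimising geodesic to $x$ in time $1-\theta$. Lemma 2 gives
$$\ell_\sharp(x)\le\sigma_Q(w)+\frac{d(x,y)^2}{2\eta(1-\theta)}.$$
Letting $\theta\downarrow0$ and optimising proves the claim.

Now let $\operatorname{Exp}v=x$ and $w\in T_xM$. Another concatenation gives
$$\ell_\sharp(\operatorname{Exp}_xw)\le(1-\theta)\,\ell\big(v/(1-\theta)\big)+\sigma_Q(w).$$
Let $\theta\downarrow0$ and take the infimum over $v$ to obtain (2).

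For (3), take a minimiser $y$ for $U(x)$. Hessian comparison in the barrier sense [P], which is valid also on the cut locus, gives $q_0\in T_xM$ with
$$d(y,\operatorname{Exp}_xw)^2\le d(y,x)^2+\langle q_0,w\rangle+C_\kappa|w|^2\qquad(|w|\le1).$$
This gives (3) with $q=q_0/(2\eta)$. To locate $q$, apply (2) from $\operatorname{Exp}_x(-tw)$ to $x$, and then (3):
$$0\le-t\langle q,w\rangle+Ct^2|w|^2+t\sigma_Q(w)\qquad\text{for small }t>0.$$
Therefore $\langle q,w\rangle\le\sigma_Q(w)$ for all $w$, so $q\in Q_x$. ∎

## 3. The lower bound

We use the classical change of measure. Let $\nu$ be a compactly supported probability measure on $V$, not necessarily invariant, with mean $m$ and finite relative entropy $\operatorname{Ent}(\nu|\mu)$.

Drive (1) by i.i.d. variables of law $\nu$. We claim that $Z_n\to\operatorname{Exp}m$ almost surely. The functions $h_n(t)=\xi_{\lceil nt\rceil}$ are uniformly bounded. By the strong law, they almost surely converge weakly in $L^2[0,1]$ to the constant $m$. The solutions of $\dot\alpha=B_{h_n(t)}(\alpha)$ starting at $\alpha_0$ are equi-Lipschitz and stay in a compact set. Since $B_v$ is linear in $v$, every uniform subsequential limit solves $\dot\alpha=B_m(\alpha)$. This proves the claim.

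If $O$ is open and contains $\operatorname{Exp}m$, then $q_n=\mathbb P_\nu(Z_n\in O)\to1$. The entropy inequality
$$q_n\log\frac1{\mathbb P(Z_n\in O)}\le n\operatorname{Ent}(\nu|\mu)+\log2$$
gives
$$\liminf_n\tfrac1n\log\mathbb P(Z_n\in O)\ge-\operatorname{Ent}(\nu|\mu). \tag{4}$$

Let $\Gamma(m)$ be the infimum of these entropies over all such $\nu$ with mean $m$. It is a nonnegative convex function. Jensen's inequality gives $\Gamma^*\le\Lambda$. Taking $\nu$ proportional to $e^{\langle p,\cdot\rangle}1_{B(0,R)}\mu$ and letting $R\to\infty$ gives equality. Hence $L$ is the lower semicontinuous envelope of $\Gamma$.

The functions $L$ and $\Gamma$ therefore have the same infimum on the open set $\operatorname{Exp}^{-1}O$. So (4) yields the lower bound $-\inf_OJ=-\inf_OI$. ∎

## 4. Proof of Theorem 1(a) and (b)

Call $K\subset V$ *admissible* if it is compact, convex and invariant, contains $0$, and satisfies $\mathbb Ee^{\sigma_K(\xi)}<\infty$. By dominated convergence, $\Lambda$ is then continuous on $K$. Put
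$$L_K(v)=\max_{p\in K}\{\langle p,v\rangle-\Lambda(p)\}.$$

**Proposition 4.** *Let $K$ be admissible. Suppose that $K$ is a neighbourhood of $0$, or that the sectional curvature of $M$ is bounded below. Then for every $c>0$,*
$$\limsup_n\tfrac1n\log\mathbb P\big((L_K)_\sharp(Z_n)\ge c\big)\le-c.$$

*Proof.* Put $A=\max_K\Lambda$. Apply Lemma 3 on $\mathbb R\times M$, with base point $(0,o)$, to the compact convex invariant set
$$Q=\{(m,p):p\in K,\ -A\le m\le-\Lambda(p)\}.$$
We have $\sigma_Q(1,v)=L_K(v)$, so $u(1,x)=(L_K)_\sharp(x)$. The process $Y_k=(k/n,Z_{n,k})$ is the rescaled geodesic walk with steps distributed as $(1,\xi)$.

Let $\Omega=\{(t,x):0\le t\le1,\ u(t,x)<c\}$. If $K\supset B(0,r)$, then $u(t,x)\ge r\,d(o,x)-A$ for $t\in[0,1]$, so $\Omega$ is bounded. Under either hypothesis, therefore, (3) holds on $\Omega$ with a single constant $C$.

Fix $R$ and let $n\ge\sqrt{1+R^2}$. Use (3) when $|X_{n,k+1}|\le R$, and (2) otherwise. Every $(m,p)\in Q$ satisfies $\mathbb Ee^{m+\langle p,\xi\rangle}\le1$. Hence, on $\{Y_k\in\Omega\}$,
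$$\mathbb E\big[e^{n(U(Y_{k+1})-U(Y_k))}\mid\xi_1,\dots,\xi_k\big]\le e^{C(1+R^2)/n}+\epsilon_R, \tag{5}$$
where $\epsilon_R=\mathbb E[e^{L_K(\xi)};|\xi|>R]$. Since $L_K\le\sigma_K-\min_K\Lambda$, admissibility gives $\epsilon_R\to0$ as $R\to\infty$.

Let $T$ be the first $k\le n$ with $Y_k\notin\Omega$, or $n$ if there is none. The right side of (5) is at least $1$, so iteration gives
$$\mathbb Ee^{nU(Y_T)}\le\big(e^{C(1+R^2)/n}+\epsilon_R\big)^n.$$
If $(L_K)_\sharp(Z_n)\ge c$, then $u(Y_T)\ge c$, and so $U(Y_T)\ge c-\eta b^2/2$. By Markov's inequality, the limsup in the statement is at most
$$-c+\eta b^2/2+\log(1+\epsilon_R).$$
Let $R\to\infty$ and $\eta\downarrow0$. ∎

We now show that there are enough admissible sets. For $j>0$, convex duality gives
$$L_j(v):=\sup_{|p|\le j}\{\langle p,v\rangle-\Lambda(p)\}=\inf_w\{L(w)+j|v-w|\}. \tag{6}$$

**Lemma 5.** *Suppose all polynomial moments of $\xi$ are finite. For $j,c>0$ and $0<\theta<1$, there is an admissible $K$ with*
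$$L_K\ge\theta\min(c,L_j).$$
*If $0\in\operatorname{int}D$, then $K$ can be chosen to be a neighbourhood of $0$.*

*Proof.* Choose $R$, and then $A>0$, so large that
$$e^{jR-A}+\mathbb P(|\xi|>R)^{1/2}\le e^{-c}.$$
The set $K_0=\{p:|p|\le j,\ \Lambda(p)\le2A\}$ is compact, convex and invariant. It is a neighbourhood of $0$ if $0\in\operatorname{int}D$. Define $L_{K_0}$ by the same formula as $L_K$.

We first show that $L_{K_0}\ge\min(c,L_j)$. In the supremum defining $L_j(v)$, only those $p$ with $\langle p,v\rangle\ge\Lambda(p)$ matter. If such a $p$ lies outside $K_0$, put $t=A/\Lambda(p)\in(0,1/2)$. Split the expectation at $|\xi|=R$ and use Hölder's inequality:
$$e^{\Lambda(tp)}\le e^{jR}+e^{t\Lambda(p)}\mathbb P(|\xi|>R)^{1-t}\le e^{A-c}.$$
Thus $tp\in K_0$, and $\langle tp,v\rangle-\Lambda(tp)\ge A-(A-c)=c$. This proves the assertion.

Set $K=\theta K_0$. Since $\Lambda(\theta p)\le\theta\Lambda(p)$, we have $L_K\ge\theta L_{K_0}$.

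It remains to check integrability. Let $\mathsf m$ be normalised Lebesgue measure on $K_0$ within its linear span. Given $v$, choose $p_*\in K_0$ attaining $\sigma_{K_0}(v)$, and put $\epsilon=(1+|v|)^{-1}$. The subset $(1-\epsilon)p_*+\epsilon K_0$ of $K_0$ has measure at least $\epsilon^d$. On it, $\langle p,v\rangle\ge\sigma_{K_0}(v)-2j$. Consequently,
$$\mathbb E\frac{e^{\sigma_{K_0}(\xi)}}{(1+|\xi|)^d}\le e^{2j}\int_{K_0}e^{\Lambda(p)}\,\mathsf m(dp)\le e^{2j+2A}.$$
Hölder's inequality now gives
$$\mathbb Ee^{\sigma_K(\xi)}\le e^{\theta(2j+2A)}\Big(\mathbb E(1+|\xi|)^{d\theta/(1-\theta)}\Big)^{1-\theta}<\infty.\qquad∎$$

**Completion of (a) and (b).** Let $F$ be closed, and let $F^\varepsilon$ be its open $\varepsilon$-neighbourhood. Suppose $0<c<\inf_{F^\varepsilon}J$, and put $j=c/\varepsilon$.

If $\operatorname{Exp}v\in F$, then $L_j(v)\ge c$. Otherwise (6) gives $w$ with $L(w)<c$ and $|v-w|<\varepsilon$. Lemma 1 then gives $w'$ with $L(w')<c$ and $\operatorname{Exp}w'\in F^\varepsilon$, a contradiction.

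The set $K$ of Lemma 5 therefore satisfies $(L_K)_\sharp\ge\theta c$ on $F$. Apply Proposition 4, let $\theta\uparrow1$, and optimise over $c$ and $\varepsilon$:
$$\limsup_n\tfrac1n\log\mathbb P(Z_n\in F)\le-\lim_{\varepsilon\downarrow0}\inf_{F^\varepsilon}J. \tag{7}$$
For compact $F$, the right side is at most $-\inf_FI$. This proves (b).

In case (a), $L(v)\ge\delta|v|-\log\mathbb Ee^{\delta|\xi|}$, so $L$ has compact sublevel sets. Hence $\{J\le c\}=\operatorname{Exp}\{L\le c\}$ is compact. Thus $I=J$ is good, and the right side of (7) equals $-\inf_FJ$ for every closed $F$. ∎

## 5. Proof of Theorem 1(c) and (d)

We reduce to (a) by projecting and tilting. For an invariant subspace $W\subset V$, put
$$L^W(v)=\sup_{p\in W}\{\langle p,v\rangle-\Lambda(p)\}.$$
Call $W$ *sufficient* if $I(\operatorname{Exp}v)\le L^W(v)$ for all $v\in V$. The space $V$ is sufficient. Let $G\subset V$ consist of the values at $o$ of the parallel gradient fields.

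**Step 1. There are a sufficient $W$ and a point $p_0\in G$ lying in the interior of $D\cap W$ relative to $W$.**

In case (c), take $W=\operatorname{span}D$ and $p_0=0$.

In case (d), take a sufficient $W$ of least dimension. Then $D\cap W$ spans $W$, since replacing $W$ by this span does not change $L^W$. So the interior $D_0$ of $D\cap W$ in $W$ is nonempty.

Suppose $D_0\cap G=\emptyset$. Separation [R, Theorem 11.2] gives $a\perp G$ with $\langle p,a\rangle<0$ for all $p\in D_0$. Averaging $a$ over $H$ preserves both properties. We may therefore assume that $a$ is fixed by $H$, and so defines a parallel field.

A parallel field with bounded orbits is orthogonal to every parallel gradient $\nabla f$, because $f$ is bounded and affine along those orbits. Hypothesis (d) and $a\perp G$ thus imply that the flow $\varphi_s$ of $a$ has bounded orbits.

This flow consists of isometries. For any $x$, the sequence $(\varphi_kx)_{k\ge1}$ has a Cauchy subsequence. Taking differences of its indices gives times $s_k\to\infty$ with $\varphi_{s_k}x\to x$.

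The function $s\mapsto L^W(v+sa)$ is nonincreasing, since $\langle p,a\rangle\le0$ on $D\cap W$. Take $x=\operatorname{Exp}v$. Lemma 1, sufficiency and lower semicontinuity of $I$ give
$$I(\operatorname{Exp}v)\le\liminf_kL^W(v+s_ka)=\inf_{s\in\mathbb R}L^W(v+sa)=:h(v).$$

The function $h$ is nonnegative and convex. Its conjugate equals $\Lambda$ on $W'=W\cap a^\perp$ and $+\infty$ elsewhere. Its lower semicontinuous envelope is therefore $L^{W'}$. Since $I\circ\operatorname{Exp}$ is lower semicontinuous, $W'$ is sufficient. But $W'$ is a proper subspace of $W$, a contradiction.

**Step 2. The upper bound.**

Let $f$ have parallel gradient, with $f(o)=0$ and $\nabla f(o)=p_0$. Then
$$f(\operatorname{Exp}v)=\langle p_0,v\rangle,\qquad f(Z_n)=\frac1n\sum_{i=1}^n\langle p_0,\xi_i\rangle.$$
Let $\mathbb P'$ correspond to the invariant step law $e^{\langle p_0,\cdot\rangle-\Lambda(p_0)}\mu$. For $B=B(x,\varepsilon)$,
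$$\mathbb P(Z_n\in B)\le e^{n(\Lambda(p_0)-f(x)+\varepsilon|p_0|)}\,\mathbb P'(Z_n\in B). \tag{8}$$

By de Rham's theorem [KN, Chapter IV], the invariant splitting $V=W\oplus W^\perp$ induces an isometric splitting $M_1\times M_2$ of the universal cover. The first component of the lifted walk is the geodesic walk on $M_1$ driven by the projections of the $\xi_i$ onto $W$.

Under $\mathbb P'$, these projections have log moment generating function $q\mapsto\Lambda(p_0+q)-\Lambda(p_0)$, which is finite near $0$ in $W$. So (a) applies on $M_1$, with Legendre transform
$$L'(w)=L^W(w)-\langle p_0,w\rangle+\Lambda(p_0).$$

Let $F_1\subset M_1$ be the closure of the projection of the full preimage of $B$. Suppose the exponential in $M_1$ of $w\in W$ belongs to $F_1$. Since the exponential map of $M_2$ is onto, there is $w_2\in W^\perp$ such that $v=w+w_2$ satisfies $\operatorname{Exp}v\in B(x,2\varepsilon)$. By sufficiency,
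$$L'(w)=L^W(v)-f(\operatorname{Exp}v)+\Lambda(p_0)\ge\inf_{B(x,2\varepsilon)}I-f(x)-2\varepsilon|p_0|+\Lambda(p_0).$$
Apply the upper bound in (a) to $F_1$ and combine it with (8):
$$\limsup_n\tfrac1n\log\mathbb P\big(Z_n\in B(x,\varepsilon)\big)\le-\inf_{B(x,2\varepsilon)}I+3\varepsilon|p_0|.$$
The right side tends to $-I(x)$ as $\varepsilon\downarrow0$. A finite covering gives the upper bound for compact sets. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

In each example we find a compact set $F$ inside an open set $O$ such that
$$\liminf_n\tfrac1n\log\mathbb P(Z_n\in O)<\limsup_n\tfrac1n\log\mathbb P(Z_n\in F). \tag{9}$$
This excludes a weak LDP with any rate function. The idea is that $L$ charges for aligning the directions of steps, whereas a lens in the metric can align them at much lower cost.

### 6.1. Common ingredients

Let $(\Sigma,g)$ be a complete surface with a base point $o$ and a closed one-form $\zeta$ satisfying $|\zeta|\le1$. Let $M=\Sigma\times\mathbb R$, with last coordinate $\tau$, base point $(o,0)$ and metric
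$$g+(\zeta-d\tau)^2.$$
On the universal cover, $\zeta-d\tau=dt$ for a function $t$, and the metric is the product metric on $\widetilde\Sigma\times\mathbb R$. Thus $M$ is complete, and it has bounded curvature if $\Sigma$ does. Every $O(2)$-invariant law on $V=T_o\Sigma\oplus\mathbb R$ is invariant.

A geodesic with velocity $(w,t)$ projects to the geodesic $\gamma_w$ in $\Sigma$. In unit time it changes $\tau$ by
$$\int_{\gamma_w}\zeta-t\le|w|-t. \tag{10}$$
For an $O(2)$-invariant law, a unit vector $e\in T_o\Sigma$ and $\lambda>0$, we have $L(w,t)\ge\lambda(|w|-t)-\Lambda(\lambda e,-\lambda)$. If the law has bounded support, Theorem 1(a) and (10) give
$$\limsup_n\tfrac1n\log\mathbb P(\tau(Z_n)\ge z)\le-\lambda z+\Lambda(\lambda e,-\lambda). \tag{11}$$

Let $\Theta$ be uniform on the unit circle. From $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$, we get
$$\mathbb E\exp\big(-r(1-\langle e,\Theta\rangle)\big)\le r^{-1/2}\qquad(r>0). \tag{12}$$

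**Lemma 6 (a lens).** *Let $g_0$ be a surface metric whose injectivity radius at $o$ exceeds $4a$. Let $b$ be smooth on $B(o,4a)$, with $b(o)=0$ and $|db|=1$. Let $\gamma_0$ be its gradient line from $o$.*

*There is a smooth metric $g\ge g_0/2$, equal to $g_0$ outside any prescribed neighbourhood of $\gamma_0([a,2a])$, with the following property. The curve $\gamma_0|_{[0,3a]}$ is a unit-speed $g$-geodesic, and every unit-speed $g$-geodesic $\gamma$ from $o$ with direction sufficiently near $\dot\gamma_0(0)$ satisfies*
$$b(\gamma(3a))=3a,\qquad\dot\gamma(3a)=\nabla b.$$

*Proof.* Gradient lines of a function with unit gradient are unit-speed geodesics. So, with $r=d(o,\cdot)$, we have $r=b$ and $dr=db$ along $\gamma_0((0,3a])$.

Choose a smooth function $\vartheta$ equal to $0$ on $[0,a]$ and to $1$ on $[2a,\infty)$. Put $\psi=(1-\vartheta(r))r+\vartheta(r)b$. Then $d\psi=db$ along $\gamma_0$.

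Let $0\le\eta\le1$ be a cutoff equal to $1$ near $\gamma_0([a,2a])$. Take its support inside the prescribed neighbourhood, and so small that $|d\psi|_{g_0}^2\ge1/2$ and $a/2<r<5a/2$ there. Define
$$g=(1-\eta+\eta|d\psi|_{g_0}^2)\,g_0.$$
Then $|d\psi|_g=1$ on $\{0<r<a\}$ and near $\gamma_0((0,3a])$. The $g$-gradient lines of $\psi$ that start radially near $\gamma_0$ are therefore geodesics up to time $3a$, with arclength $\psi$. Near $\gamma_0(3a)$ we have $\psi=b$ and $g=g_0$. ∎

### 6.2. Proof of (i)

**The surface.** Start with the hyperbolic cylinder
$$\Sigma=\mathbb R\times(\mathbb R/2\pi\mathbb Z),\qquad g_0=d\rho^2+\cosh^2\!\rho\,d\phi^2,\qquad\zeta=d\phi,\qquad o=(3,0).$$
The locally defined function $b=\phi-\log\cosh\rho+\log\cosh3$ has a globally defined unit gradient. Along its gradient lines, $\dot\rho=-\tanh\rho$.

Apply Lemma 6 with a small $a\le1/4$, changing the metric only inside
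$$\{\rho>\rho(\gamma_0(5a/2))\}\subset\{\rho>2\}.$$
The new metric is complete and has bounded curvature. It satisfies $|\zeta|\le1$, because $\cosh^22>2$.

For directions in a small arc $\mathcal A$, the geodesics $\gamma$ from $o$ follow $\nabla b$ after time $3a$ and never return to the modified region. For $r\ge3a$ we have $\int_{\gamma|_{[0,r]}}db=r$, and hence
$$0<\rho(\gamma(r))\le3,\qquad\int_{\gamma|_{[0,r]}}\zeta=r+\log\frac{\cosh\rho(\gamma(r))}{\cosh3}\in[r-3,r]. \tag{13}$$

**The law.** Fix $0<\beta<1/p$. Choose $s>4$ so large that $\lambda=(1+\beta/4)/s$ satisfies $\lambda(s-4)\ge1+\beta/5$. For integers $n_1<n_2<\cdots$ to be chosen, put $R_k=e^{\beta n_k}$ and
$$\xi=\begin{cases}(R_k\Theta,\ R_k-sn_k)&\text{with probability }e^{-n_k},\quad k\ge1,\\0&\text{otherwise.}\end{cases}$$
Then $\mathbb E|\xi|^p<\infty$. Take $n_1$ so large that
$$1-\sum_{i\ge n_1}e^{-i}\ge e^{-\beta/20},\qquad\lambda^{-1/2}\sum_{i\ge n_1}e^{-\beta i/4}\le\beta/20.$$
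Put $F=\{0\le\rho\le3,\ s-3\le\tau\le s\}$ and $O=\{\tau>s-4\}$.

**A lower bound along one subsequence.** Let $n=n_k$ be large. Suppose the first step has index $k$ and direction in $\mathcal A$, and all other steps vanish. By (10) and (13), $Z_n\in F$. This event has probability at least a constant times $e^{-n}e^{-\beta n/20}$. So the right side of (9) is at least $-1-\beta/20$.

**An upper bound along another.** Let $\mu^{(k)}$ be obtained by replacing steps of index greater than $k$ by $0$. It has bounded support and depends only on $n_1,\dots,n_k$. By (12), its log moment generating function satisfies
$$\Lambda^{(k)}(\lambda e,-\lambda)\le\log\Big(1+\sum_{i\le k}e^{-n_i+\lambda sn_i}(\lambda R_i)^{-1/2}\Big)\le\beta/20.$$
By (11), there is $N_k>n_k$ with
$$\mathbb P_{\mu^{(k)}}(Z_{N_k}\in O)\le e^{-(1+\beta/10)N_k}.$$
Choose $n_{k+1}\ge N_k^2$. Under the natural coupling of $\mu$ and $\mu^{(k)}$, one of the first $N_k$ steps differs with probability at most $2N_ke^{-N_k^2}$. The left side of (9) is therefore at most $-1-\beta/10$. This proves (i). ∎

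### 6.3. Proof of (ii)

**A Euclidean lens.** Apply Lemma 6 in the $(x,y)$-plane with $b=x$ and $a=1/4$, modifying the metric only in the open right half of the unit disc. Make the mirror-image modification in the left half. Call the resulting disc a *lens*.

Geodesics from the centre with directions near the positive $x$-axis leave as horizontal lines $t\mapsto(t,y)$, where $t$ is arclength from the centre. The height $y$ is a smooth function of the direction, and it is injective by uniqueness of geodesics. So there are $h\in(0,1/2)$ and an arc $\mathcal A$, of normalised measure $c_0>0$, which the height maps onto $(-h,h)$ as a Lipschitz function.

By reflection, each horizontal geodesic $t\mapsto(t,y)$ with $|y|<h$ arriving from the left reaches the centre at time $0$. Now consider two disjoint, equally scaled lenses centred on a horizontal line. Every geodesic leaving the left centre with direction in $\mathcal A$ reaches the right centre, and its length is the Euclidean distance between the centres.

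Put $\kappa=2+\log(2/c_0)$, and fix $R>1$ with $\frac12\log R-4>\kappa+2$.

**The surface.** Place a unit lens at the origin $o$. Let $\Delta_k=[4^{-k}h,\,2\cdot4^{-k}h]$, with midpoint $y_k$. For integers $2\le n_1<n_2<\cdots$ to be chosen, put
$$a_1=3R,\qquad a_{k+1}=2n_ka_k+2,\qquad x_k=a_k+2R.$$
Stage $k$ of the construction has two parts.

1. Insert lenses scaled by $n_k^{-2}$, centred at $(a_k+jR/n_k,\,y_k)$ for $0\le j\le n_k-2$. For large $n_k$ they are disjoint and lie in the middle half of the strip $\mathbb R\times\Delta_k$.

2. Cut slits along $\{x_k\}\times\Delta_k$ and $\{-x_k\}\times\Delta_k$. Glue the left bank of each to the right bank of the other by translation. This creates two cone points, near which the metric is $4|z|^2|dz|^2$ in a local complex coordinate. Smooth the metric by adding to $4|z|^2$ a nonnegative bump function that is positive at $0$. Choose its support in a tiny disc avoiding the middle halves of all the strips.

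Let $\zeta=\chi(x)\,dx$, where $\chi:\mathbb R\to[0,1]$ is smooth and is built as follows. Initially $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-5/4,5/4]$. At stage $k$, make $\chi$ vanish near the $x$-projections of the new lenses, slits and discs. The new lenses have projections of total length at most $2/n_k$. So, for large $n_k$ and small discs, we can do this while increasing $\int(1-\chi)$ by at most $2^{-k-1}$.

Then $\zeta$ is smooth and closed, $|\zeta|\le1$, and
$$\int_{\mathbb R}(1-\chi)\,dx\le3. \tag{14}$$
All changes at stage $k$ are made inside $\{a_k-1\le|x|\le x_k+1\}$, so the construction is locally finite. The metric dominates $(dx^2+dy^2)/2$. Hence $|x|+|y|$ is a proper Lipschitz function, and the resulting surface $\Sigma$ is complete. The same holds after each finite stage.

**The law.** Let $\xi=(r\Theta,r)$, where $r$ is independent of $\Theta$, equals $n_ka_k$ with probability $e^{-n_k}$, and otherwise equals $R$. Then $r\ge R$ and $\mathbb P(r=R)\ge1/2$.

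Since $a_k$ is fixed before $n_k$, we may require $\omega(\sqrt2\,n_ka_k)\le n_k/2$. This gives $\mathbb Ee^{\omega(|\xi|)}<\infty$. Put
$$F=\{-4R\le x\le-3R,\ 0\le y\le h,\ -3\le\tau\le0\},\qquad O=\{\tau>-4\}.$$

**A lower bound along one subsequence.** For $n=n_k$, consider the following event.

- The first step has $r=na_k$ and leaves the unit lens at a height within $hn^{-2}$ of $y_k$. It ends at the centre of the first lens of stage $k$.
- Each of the next $n-2$ steps has $r=R$ and direction in $\mathcal A$. Each ends at the next centre.
- The last step has $r=na_k$ and direction in $\mathcal A$. It crosses the slit at $x_k$, emerges at $-x_k$, and ends at $x=-3R-2R/n$.

The length of this path in $\Sigma$ equals its total advance in $x$. So (10) and (14) give $-3\le\tau(Z_n)\le0$, and $Z_n\in F$. The event has probability at least $c\,n^{-2}e^{-2n}(c_0/2)^n$, with $c>0$ independent of $k$. Thus the right side of (9) is at least $-\kappa$.

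**An upper bound along another.** Let $\mu^{(k)}$ be obtained by replacing the values $r=n_ia_i$, $i>k$, by $R$. The rescaled walk with this law has length at most $n_ka_k$ in $\Sigma$. It therefore stays in the region
$$|x|\le\sqrt2\,n_ka_k<a_{k+1}-1,$$
and its law is unaffected by later stages.

By (12), $\Lambda^{(k)}(e,-1)\le-\frac12\log R$. Apply (11) on the stage-$k$ manifold with $\lambda=1$ and $z=-4$. This gives $N_k>n_k$ with
$$\mathbb P_{\mu^{(k)}}(Z_{N_k}\in O)\le e^{-(\kappa+1)N_k}.$$
Choose $n_{k+1}\ge N_k^2$, large enough also for the requirements above. The coupling used in (i) shows that the left side of (9) is at most $-\kappa-1$. This proves (ii). ∎

## References

- **[Di]** I. H. Dinwoodie, *A note on the upper bound for i.i.d. large deviations*, Ann. Probab. 19 (1991), 1732–1736.
- **[DZ]** A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
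- **[FF]** A. Fathi and A. Figalli, *Optimal transportation on non-compact manifolds*, Israel J. Math. 175 (2010), 1–59; arXiv:0711.4519.
- **[KN]** S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.
- **[KRV]** R. C. Kraaij, F. Redig and R. Versendaal, *Classical large deviation theorems on complete Riemannian manifolds*, Stochastic Process. Appl. 129 (2019); arXiv:1802.07666.
- **[P]** P. Petersen, *Riemannian Geometry*, 3rd ed., Springer, 2016.
- **[R]** R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
- **[S]** M. Slaby, *On the upper bound for large deviations of sums of i.i.d. random vectors*, Ann. Probab. 16 (1988), 978–990.
- **[V1]** R. Versendaal, *Large deviations for geodesic random walks*, Electron. J. Probab. 24 (2019), 1–39; arXiv:1811.09507.
- **[V2]** R. Versendaal, *Quenched large deviations for randomly weighted geodesic random walks*, arXiv:2602.17319 (2026).
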